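# On finite groups acting on a connected sum of manifolds $S^d\times S^1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H_g^d$ be the connected sum of $g$ copies of $S^d\times S^1$. For $d=2$, Zimmermann proved that a finite group acting smoothly on $H_g^d$, faithfully on the fundamental group, has order at most quadratic in $g$. He asked whether there is a polynomial bound for $d>2$, and of what degree. We answer this for every $d$. If $d\ge4$ is even, there is no polynomial bound, not even for cyclic groups: the logarithm of the maximal order grows like $\sqrt{g\log g}$. This follows from a Nielsen realization theorem in fixed dimension, by which, for example, every outer automorphism of the free group of odd squarefree order is induced by a periodic diffeomorphism of the 5-manifold $H^4_g$. If $d$ is odd, there is a polynomial bound, and we determine its exact degree.

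*Key words and phrases:* finite group action, closed handle, Hurwitz-type bound, Jordan-type bound, Nielsen realization problem

## 1. Introduction

Unless stated otherwise, finite groups act smoothly, effectively and preserving orientation. Following [Z1], we call $H_g^d=\sharp_g(S^d\times S^1)$ a *closed handle* of genus $g$. It has dimension $n=d+1$, and for $d\ge2$ its fundamental group is the free group $F_g$. For $g>1$, let $N_d(g)$ be the largest order of a finite group $G$ acting on $H^d_g$ such that $G\to{\rm Out}\,F_g$ is injective. Bounds for $N_d(g)$ are the analogues of the Hurwitz bound for surfaces, which is the case $d=1$.

Zimmermann [Z1] proved that $N_2(g)\le24g(g-1)$ for $g\ge15$, and that no linear bound exists. He asked whether $N_d(g)$ is bounded by a polynomial in $g$ for $d>2$, and of what degree. Mecchia and Zimmermann [MZ] obtained a bound of degree about $d/2$ for actions which extend to isometries of a hyperbolic handlebody; see also the survey [Z3]. For arbitrary smooth actions the equivariant sphere theorem, on which [Z1] is based, is not available. The answer turns out to depend on the parity of $d$.

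**Theorem 1.** *i) If $d\ge4$ is even, there is no polynomial bound for $N_d(g)$. More precisely, as $g\to\infty$,*
$$(1-o(1))\sqrt{g\log g}\;\le\;\log N_d(g)\;\le\;(1+o(1))\sqrt{(d/2-1)\,g\log g}.$$
*In particular, $\log N_4(g)\sim\sqrt{g\log g}$.*

*ii) If $d=2m+1\ge3$ is odd, there are positive constants $c,C$, depending only on $d$, such that*
$$c\,g^{\delta}\le N_d(g)\le C\,g^{\delta},\qquad \delta=2+\max_{1\le s\le m}\Big(\sum_{j=s}^m\binom mj-2^{m-s}\Big).$$

*In both cases the lower bound is attained by cyclic groups.*

For $d=3,5,7,9,11,13$ the degree $\delta$ is $2,3,5,9,20,43$. The proof of ii) also gives a Jordan-type bound for actions which need not be faithful on the fundamental group.

**Corollary.** *For odd $d\ge3$ and $g>1$, every finite group acting on $H_g^d$ has a normal abelian subgroup of index at most $Cg^\delta$ which acts trivially on the fundamental group.*

The largest order of a torsion element of ${\rm Out}\,F_g$ is $\exp((1+o(1))\sqrt{g\log g})$ by [LN]. So already in dimension five, periodic diffeomorphisms reach the growth rate allowed by algebra. The reason is the following realization theorem. Let $\theta_n$ be the order of the group of homotopy $n$-spheres; recall that $\theta_5=1$ [KM].

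**Theorem 2.** *Let $d\ge4$ be even. Every finite cyclic subgroup $G$ of ${\rm Out}\,F_g$ whose order is squarefree and prime to $2\theta_{d+1}$ is induced by an action of $G$ on $H_g^d$.*

Realizations in a dimension depending on $G$ go back to [Z2], and the case $d=2$ is discussed in [Z4]. In Theorem 2 the dimension depends on neither $G$ nor $g$.

In section 2 we prove Theorem 2, by gluing spheres along high-dimensional Heegaard hypersurfaces. Section 3 contains the examples for the lower bounds, and section 4 the upper bounds. Both constructions exploit the freedom to treat different primes separately, an idea which goes back to Conner and Floyd [CF] and Oliver [O]. For odd $d$, Euler characteristics force the existence of fixed points, and this limits that freedom. The exact constant in part i) of Theorem 1 remains open for $d\ge6$.

## 2. Heegaard spines and the realization of cyclic groups

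Let $d=2a$ with $a\ge2$. Choose distinct odd primes $p_1,\dots,p_k$ with $k>a$. Let $P_l$ be the group of $p_l$-th roots of unity, and put $\Pi=\prod_lP_l$ and $\Pi_i=\prod_{l\ne i}P_l$. Choose a linear subspace $L\subset\mathbb C^k$ of dimension $a+1$, defined over $\mathbb R$, on which any $a+1$ of the coordinates $w_l$ are independent. Put
$$Z=\{z\in\mathbb C^k\setminus0:\ (z_1^{p_1},\dots,z_k^{p_k})\in L\}.$$
Near a point of $Z$, any $a+1$ of the $z_l$ which include those vanishing at the point are local coordinates.

Let $\mathbb C^*$ act on $Z$ with weights $|\Pi|/p_l$, and put $S=Z/\mathbb R_{>0}$. This is a closed $(2a+1)$-manifold, and the coordinatewise action of $\Pi$ on it is contained in a circle action. If $J\subset\Pi$ is a product of $j$ factors $P_l$, its fixed set $S^J$ has dimension $2(a-j)+1$, and is empty for $j>a$.

The manifold $S$ is the link of a Brieskorn–Hamm complete intersection. The next lemma is known (cf. [Ha]), and we include its short proof.

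**Lemma 1.** *$S$ is a homotopy sphere, and each $S^{P_l}$ is an integral homology sphere.*

*Proof.* The group $\Pi$ acts trivially on homology. So for each prime $p$, the mod $p$ homology of $S$ is that of its quotient by the subgroup of elements of order prime to $p$. This quotient is the unit sphere of $L$ or its cyclic covering branched along one hyperplane, hence a sphere. The same argument applies to $S^{P_l}$.

As $a\ge2$, the fundamental group of the complement of the coordinate hyperplanes in $L$ is free abelian on the meridians [Ht]. That of its $\Pi$-covering is generated by the $p_l$-th powers of the meridians, and these bound discs in $Z$. Hence $S$ is simply connected. ∎

**Lemma 2.** *For each $i$ there are disjoint compact $\Pi_i$-invariant sets $K_i^+,K_i^-\subset S\setminus S^{P_i}$ with the following properties.*

*a) Each is an $a$-dimensional polyhedron for some PL structure on $S$. Each has a finite invariant regular cell decomposition whose open cells are smooth submanifolds with constant stabilizer. The cells in $S^J$ have dimension at most $(\dim S^J-1)/2$.*

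*b) For any neighbourhoods $U^\pm$ of $K_i^\pm$ there is an orientation-preserving $\Pi_i$-equivariant diffeomorphism $\phi$ of $S$ which fixes $K_i^+$ pointwise and satisfies $\phi(S\setminus U^-)\subset U^+$.*

*c) The reduced homology of $K_i^\pm$ is free and concentrated in degree $a$. For $l\ne i$, that of $(K_i^\pm)^{P_l}$ is free and concentrated in degree $a-1$.*

*Proof.* The function $z_i$ is a submersion on $Z$. So the smooth hypersurface ${\rm Re}\,z_i=0$ divides $S$ into two open halves $S^\pm$, which are interchanged by $z\mapsto-z$. The $\mathbb C^*$-action identifies $S^+$ equivariantly with $\Phi\times\mathbb R$, where $\Phi=\{z\in Z:z_i=1\}$.

The quotient $\Phi/\Pi_i$ is the affine space $\{w\in L:w_i=1\}\cong\mathbb C^a$. The covering is branched along the hyperplanes $w_l=0$, which are defined over $\mathbb R$ and in general position. Let $Q\subset\mathbb R^a$ be a cube meeting all their nonempty intersections. Let $K_i^+$ be the preimage of $Q$ in $\Phi\times\{0\}$, and put $K_i^-=-K_i^+$.

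a) The hyperplanes cut $Q$ into convex cells, which lift to the required cells. For the PL structure, lift the triangulation of the sphere of $L$ given by a simplicial fan which contains the coordinate hyperplanes and the cone over $Q$ as subfans.

b) Choose a smooth, proper, convex function $\rho\ge0$ on $\mathbb C^a\times\mathbb R$ with zero set $Q\times\{0\}$. Its pullback to $S^+$ has no critical points outside $K_i^+$. Indeed, each stratum of constant stabilizer maps locally diffeomorphically to an affine subspace meeting $Q\times\{0\}$, and on this subspace $\rho$ is convex with minimum zero.

Thus an invariant gradient flow, suitably cut off, pushes any compact subset of $S^+$ into $U^+$. The same holds for $S^-$ and $U^-$. Let $Y^\pm\subset S^\pm$ be the two parts of the complement of an open invariant bicollar of the hypersurface. Choose such diffeomorphisms $\alpha^\pm$ with $\alpha^\pm(Y^\pm)\subset U^\pm$. Let $\beta$ push $S\setminus Y^-$ across the collar into $Y^+$. Then $\phi=\alpha^+\beta(\alpha^-)^{-1}$ has the required properties.

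c) By Alexander duality, a reduced cycle of degree less than $a$ in $K_i^+$ bounds in $S\setminus K_i^-$. By b) it bounds in every neighbourhood of $K_i^+$, hence in $K_i^+$. The top homology of a complex is free. The same argument works in the homology sphere $S^{P_l}$. ∎

The spines $K_i^+$ and $K_i^-$ are linked with each other. The main step is to unlink any number of such spines equivariantly.

**Proposition 1.** *Let $H$ be a subgroup of $\Pi$, let $\mathcal X$ be a finite $H$-set, and let $(K_x)_{x\in\mathcal X}$ be a family with $K_{hx}=hK_x$. Suppose that for each $x$ there is an $i$ such that $H_x=H\cap\Pi_i$ and $K_x$ is a $\Pi$-translate of $K_i^+$ or $K_i^-$.*

*Then there are diffeomorphisms $\psi_x$ of $S$, isotopic to the identity and satisfying $\psi_{hx}=h\psi_xh^{-1}$, such that the sets $\psi_x(K_x)$ lie in the interiors of pairwise disjoint smooth balls.*

The balls are not required to be permuted by $H$.

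*Proof.* Consider the open set $\mathcal U=\{(z,x)\in S\times\mathcal X:H_z\subset H_x\}$. It contains $\mathcal K=\bigcup_xK_x\times\{x\}$, and the projection $\mathcal U\to S$ preserves stabilizers. We move $\mathcal K$ by compactly supported equivariant isotopies of $\mathcal U$, keeping the notation $K_x$ for the moved sets.

For $J\subset H$, let $S_J$ and $\mathcal U_J$ be the sets of points with stabilizer exactly $J$. A compactly supported isotopy of the manifold $\mathcal U_J/H$ lifts to $\mathcal U_J$. It then extends to an equivariant isotopy of $\mathcal U$ which moves only points whose stabilizer is contained in $J$. We treat the subgroups $J$ in order of decreasing number of prime factors, using two operations. Write $\dim S^J=2b+1$.

*Separation.* Suppose that the $K_x$ are pairwise disjoint in $S^J\setminus S_J$. Their intersections in $S_J$ then form a compact set. They correspond to the double points on $(\mathcal K\cap\mathcal U_J)/H$ of the local diffeomorphism $\mathcal U_J/H\to S_J/H$. All cells here have dimension at most $b$. So a small generic isotopy makes the sets $K_x^J$ pairwise disjoint.

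*Finger moves* (as in van Kampen's embedding theory). Let $J$ be trivial or of prime order. Then $S^J$ is a homology sphere and $b\ge1$. Suppose that the $K_x^J$ are pairwise disjoint. For $x\ne y$ with $J\subset H_{xy}:=H_x\cap H_y$, we have the $H_{xy}$-invariant linking form
$$\lambda^J_{xy}:H_b(K_x^J)\otimes H_b(K_y^J)\to\mathbb Z.$$
We claim that for any bilinear form $\mu$ we can add the norm $\sum_{h\in H_{xy}/J}h\mu$ to $\lambda_{xy}^J$, without changing the forms of pairs outside the orbit of $\{x,y\}$.

Let $\sigma\subset K_x^J$ and $\tau\subset K_y^J$ be open $b$-cells. They lie in $S_J$. The complement of all spines in $S_J$ is connected, since it arises from $S^J$ by removing sets of codimension at least two. Join $\sigma$ to $\tau$ by an arc which embeds in $S_J/H$ and has its interior in this complement. Push a finger of $\sigma$ along the arc and across $\tau$, and do the same for all translates of the arc.

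This replaces $\sigma$ by its connected sum with a meridian sphere of $\tau$, with either orientation. As $|H|$ is odd, no element interchanges $x$ and $y$. So $\lambda^J_{xy}$ changes by the norm of $\pm\sigma^*\otimes\tau^*$. These elementary forms generate all forms, because the cycles of top degree are a direct summand of the cellular chains. This proves the claim.

If $J$ has at least two prime factors, we only separate. If $J=P_l$, we separate and then use finger moves. Since $|H_{xy}/P_l|$ is prime to $p_l$, every invariant form is congruent to a norm modulo $p_l$. So we can achieve
$$\lambda_{xy}^{P_l}\equiv0\pmod{p_l}\quad\text{whenever }P_l\subset H_{xy}.\tag{1}$$

Finally we separate in the free stratum. We show that each $\lambda=\lambda_{xy}^1$ is now a norm. It suffices to show that its class in Tate cohomology $\hat H^0$ vanishes on each Sylow subgroup $P=P_l$ of $H_{xy}$.

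Put $K=K_x$, $O=S\setminus K_y$ and $D={\rm Hom}(H_aK,\mathbb Z)$. By Lemma 2c) and Alexander duality, $K$ and $O$ have free reduced homology concentrated in degree $a$, and $K^P$ and $O^P$ in degree $a-1$. The inclusion $K\to O$ induces on these groups the maps corresponding to $\lambda$ and $\lambda^P_{xy}$.

For $Y=K$ or $O$, the inclusion $Y^P\to Y$ induces an isomorphism on the Tate hypercohomology $\hat H^*(P;\tilde C_*(\,\cdot\,)\otimes D)$, because the relative chains form a bounded complex of free $\mathbb ZP$-modules (cf. [B, VII.10]). By (1), the map $H_{a-1}(K^P)\to H_{a-1}(O^P)$ is $p_l$ times a map of trivial $P$-modules, so it induces zero in Tate cohomology. Hence
$$\hat H^0(P;H_aK\otimes D)\to\hat H^0(P;H_aO\otimes D)$$
is zero. This map sends the class of the identity to the class of $\lambda$. So $\lambda$ is a norm, and finger moves make all the forms $\lambda_{xy}^1$ zero.

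The open set $O_x=S\setminus\bigcup_{y\ne x}K_y$ is $(a-1)$-connected by general position. The map $H_a(K_x)\to H_a(O_x)$ now vanishes by Alexander duality. Since $\dim K_x=a$ and $H_{a-1}(K_x)=0$, the inclusion $K_x\to O_x$ is null-homotopic.

Zeeman's engulfing theorem (see [HZ]) says that a compact null-homotopic $a$-dimensional polyhedron in a simply connected PL $n$-manifold without boundary lies in a ball, provided $a\le n-3$ and $2a\le n-1$. So $K_x$ has an open neighbourhood in $O_x$ homeomorphic to $\mathbb R^n$. This neighbourhood is diffeomorphic to $\mathbb R^n$ by [St], so it contains a smooth ball around $K_x$. Replace $K_x$ by this ball and repeat the argument for the next index. ∎

*Proof of Theorem 2.* By [Z2], $G$ is induced by an action on a finite connected graph $X$ of rank $g$. There are no inversions, since $|G|$ is odd.

In the quotient graph of groups, replace each inclusion $G_v\supset G_e$ by a path of groups corresponding to a chain $G_v=G^0\supset G^1\supset\dots\supset G^r=G_e$ with prime indices. This expands vertices of $X$ equivariantly into trees. So we may assume that each edge group has index one in one of its vertex groups, and index one or a prime in the other.

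Choose the primes $p_l$ so that $G$ is a proper subgroup of $\Pi$. For each edge $e$ there is then an $i$ such that $G_e=G_v\cap\Pi_i$ at both ends $v$ of $e$: take for $p_i$ the prime index if there is one, and otherwise a prime not dividing $|G|$.

Take a copy $S_v$ of $S$ for each vertex $v$, with $G$ acting diagonally on their union. For one edge $e$ in each orbit, with initial half-edge $x$ and terminal half-edge $x'$, put $K_x=K_i^-$ and $K_{x'}=K_i^+$ in the corresponding spheres. Extend these choices equivariantly. Apply Proposition 1 to the half-edges at one vertex $v$ in each orbit, with $H=G_v$. We obtain an equivariant family $(\psi_x)$ and disjoint balls $B_x$ around the sets $\psi_x(K_x)$.

Choose an equivariant family of open neighbourhoods $U_x\subset B_x$ of these sets. For a representative edge $e$, choose a compact smooth $G_e$-invariant neighbourhood $R_x\subset U_x$ of $\psi_x(K_x)$. By Lemma 2b), there is a $G_e$-equivariant diffeomorphism $\gamma_e=\psi_{x'}\phi\psi_x^{-1}$ such that
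$$R_{x'}:=\gamma_e(S\setminus{\rm int}\,R_x)\subset U_{x'}.$$
Extend these choices equivariantly as well. Delete the interiors of all $R_x$ and $R_{x'}$ from the spheres, and glue $\partial R_x$ to $\partial R_{x'}$ by $\gamma_e$. The result is a closed oriented $G$-manifold $M$.

Now cut $M$ along the spheres $\partial B_x$, for the initial half-edges $x$. The piece $B_x\setminus{\rm int}\,R_x$ is attached to the terminal sphere by $\gamma_e$. There it fills all of $R_{x'}$ except the ball $\gamma_e(S\setminus{\rm int}\,B_x)$. So $M$ is a connected sum of the homotopy spheres $S_v$ according to the graph $X$. That is, $M\cong H_g^d\,\sharp\,\Sigma$ for a homotopy sphere $\Sigma$.

Bicollars of the hypersurfaces $\partial R_x$ define an equivariant map $M\to X$. It is homotopic to the map defined by the spheres $\partial B_x$, which induces an isomorphism of fundamental groups. So $G$ induces the given outer action.

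Since $|G|$ is prime to $\theta_n$, there is a homotopy sphere $\Sigma'$ with $|G|\,\Sigma'=-\Sigma$. Taking the connected sum with copies of $\Sigma'$ along a free orbit gives the required action on $H_g^d$. ∎

## 3. Examples

Suppose first that $d\ge4$ is even. Take the primes between $2\theta_n$ and $x$, with $x$ as large as possible such that their sum is at most $g$. By the prime number theorem, both $x$ and the logarithm of their product are asymptotic to $\sqrt{g\log g}$. Apply Theorem 2 to a permutation of a basis of $F_g$ with one cycle of length $p$ for each of these primes $p>2\theta_n$. This gives the lower bound in Theorem 1 i).

Now let $d=2m+1$. For $m=1$ and large $g$, write $g=p+q$ with coprime integers $p,q\ge g/3$. Let $\mathbb Z_p\times\mathbb Z_q$ act on the unit sphere of $\mathbb C^2\oplus\mathbb R$, each factor rotating one coordinate. Attach one orbit of handles near each of the two coordinate circles. This gives genus $g$ and $N_3(g)\ge g^2/9$. From now on let $m\ge2$.

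Let $G=P_1\times\dots\times P_k$, with $P_l$ the group of $p_l$-th roots of unity for distinct odd primes $p_l$. Put $G_i=\prod_{l\ne i}P_l$. A *configuration* is a family $I_1,\dots,I_k$ of nonempty subsets of $\{1,\dots,m\}$. We identify it with the representation $V=\mathbb C^m$ in which $P_l$ acts by scalar multiplication on the coordinates in $I_l$ and trivially on the others. A point of a $G$-manifold has *type* $(H,V)$ if its stabilizer is $H$ and its tangent representation is $V|_H\oplus\mathbb R^2$.

**Proposition 2.** *a) If $I_i\not\subset I_l$ for all $l\ne i$, then $G$ acts on $S^{2m+2}$ with points of types $(G,V)$ and $(G_i,V)$.*

*b) Suppose that $I_i=I_j\ne\{1,\dots,m\}$ with $i\ne j$, and that this set neither contains nor is contained in any other $I_l$. Then $G$ acts on $S^{2m+2}$ with points of types $(G_j,V)$ and $(G_i,V)$.*

*Proof.* Put $I=I_i$ and $H=G_i$. In case a), put $H_0=H$ and $V_0=V\oplus\mathbb C$. In case b), put $H_0=G_i\cap G_j$, choose $t\in I$, and let $V_0=\mathbb C^{m+1}$ be the representation obtained by replacing $I_j$ by $I'=(I\setminus\{t\})\cup\{m+1\}$. The nonzero points of the last axis of $V_0$ have type $(G,V)$ in case a) and type $(G_j,V)$ in case b).

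Embed $H$ in $S^1$ so that it acts on the last coordinate of $V_0$ with weight $|H_0|$. Extend the $H$-representations $V$ and $V_0$ to diagonal representations of $S^1$, keeping this last weight. With $D$ denoting the unit disc, put
$$W_0=D(V_0),\qquad W_1=D(V\oplus\mathbb R)\times S^1/H.$$
We shall construct:

(∗) a compact $H$-invariant submanifold $U\subset\partial W_1$ of codimension zero such that $U\to W_1$ is a homology equivalence, and an $H$-embedding $U\to\partial W_0$ whose $P_i$-translates are pairwise disjoint.

Given (∗), glue $G\times_HW_1$ to $W_0$ along $G\times_HU$. The resulting $G$-manifold $W$ is contractible, by the theorems of van Kampen and Mayer–Vietoris. Its double is simply connected and bounds the contractible manifold $W\times[0,1]$ of dimension at least seven. By the $h$-cobordism theorem the double is the standard sphere. The core circle of $W_1$ consists of points of type $(G_i,V)$, so the proposition follows.

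To obtain (∗), let $\Delta\subset V$ be the simplex spanned by the basis vectors indexed by $I$. Denote its faces by $\Delta_T$, for $T\subset I$. The stabilizer of an interior point of $\Delta_T$ is
$$J_T=\prod_{I_l\cap T=\emptyset}P_l\subset H_0.$$
An element of $G$ which maps a point of $\Delta$ into $\Delta$ fixes that point. Hence $H_0\Delta$ has a smooth $H_0$-invariant regular neighbourhood $R\subset V$ with $xR\cap R=\emptyset$ for all $x\in G\setminus H_0$.

Put $U_0=S^1\times_{H_0}R$ and $\hat v=(v,1)/|(v,1)|$. The maps
$$[\zeta,v]\mapsto\zeta\cdot\hat v\in\partial W_0,\qquad[\zeta,v]\mapsto\zeta\cdot(\hat v,H)\in\partial W_1$$
are $S^1$-equivariant embeddings of $U_0$, and the $P_i$-translates of the first are disjoint.

We claim that $U_0\to S^1/H_0$ is a homology equivalence. The manifold $U_0$ is homotopy equivalent to $Y=S^1\times_{H_0}H_0\Delta$, which is the union of the sets $S^1/J_T\times{\rm int}\,\Delta_T$. Divide each of these into two cells. The map $Y\to S^1/H_0\times\Delta$ is then injective on cellular chains, with cokernel
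$$\bigoplus_{P_l\subset H_0}C_{*-1}(\Delta,\Delta_{I\setminus I_l};\mathbb Z/p_l).$$
Each face $\Delta_{I\setminus I_l}$ is nonempty by hypothesis, so the cokernel is acyclic. This proves the claim. In case a) we take $U=U_0$.

In case b), choose $y_0\in\partial W_0$ whose vanishing coordinates are exactly those in $I'$. Choose $y_1=(\hat v,H)\in\partial W_1$, where the vanishing coordinates of $v$ are exactly those in $I$. By hypothesis, both points have stabilizer $P_j$ in $H$. This is also the stabilizer of $y_1$ in $S^1$.

The first $m$ weights of $V_0$ may be changed by multiples of $|H|$. Choose $t'\le m$ outside $I$, and make the weight at $t'$ prime to $p_i$. By the Chinese remainder theorem, we can then choose the weight at $t$ so that the weights outside $I'$ have greatest common divisor $p_j$. Now the stabilizer of $y_0$ in $S^1\times P_i$ is $P_j$.

The $S^1$-orbits of $y_0$ and $y_1$ miss $U_0$ and its translates. Their slice representations agree and contain a trivial summand. So they have equivariantly diffeomorphic tubular neighbourhoods $U_1$, and the diffeomorphism can be chosen to preserve or to reverse orientation.

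In both boundaries, join $U_0$ to $U_1$ by an invariant tube $S^1\times[0,1]\times D^{2m-1}$ over an embedded arc of free orbits. In $\partial W_0$ we choose the arc in the quotient by $S^1\times P_i$, replacing $U_1$ by a translate if necessary, so that the $P_i$-translates stay disjoint. The free parts of $\partial U_0/S^1$ and $\partial U_1/S^1$ are connected, and the orientations can be matched. So the two resulting manifolds $U$ are equivariantly diffeomorphic.

A free orbit represents $|H_0|$ times the generator of $H_1(U_0)$ and $p_j$ times the generator of $H_1(U_1)$. These numbers are coprime, so $U$ has the homology of a circle. The two generators map to $p_j$ and $|H_0|$ times the generator of $H_1(W_1)$. Hence $U\to W_1$ is a homology equivalence. ∎

Suppose that a closed handle with a $G$-action and one of these spheres contain points of the same type. Their equivariant connected sum along the orbits of these points is again a closed handle, whose genus has grown by less than $\max p_l$. Orientations can be matched by a reflection of the summand $\mathbb R^2$. All the types present in either summand are still present. We call this operation *attaching*.

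Choose $s$ realizing the maximum in the definition of $\delta$; since $m\ge2$, we have $s<m$. Let $\mathcal P$ be the family of subsets of $\{1,\dots,m\}$ with at least $s$ elements. Put
$$u=2^{m-s},\qquad k=\delta=|\mathcal P|-u+2.$$
An *up-set* is a subfamily of $\mathcal P$ closed under passing to supersets. Call a configuration *admissible* if the $I_l$ are distinct members of $\mathcal P$ and the $u-2$ unused members form an up-set.

A *state* is a pair $(V,i)$ with $V$ admissible and $I_i$ maximal among the $I_l$. Its vacant sets form the up-set $\mathcal A=\mathcal P\setminus\{I_l:l\ne i\}$, of size $u-1$. We say that the state has been *reached* if our closed handle has points of type $(G_i,V)$. Start with the unit sphere of $V\oplus\mathbb R^3$ for some admissible $V$. One attaching, by Proposition 2a), reaches a first state.

From any state we can reach one with any prescribed up-set $\mathcal A'$ of size $u-1$. If $\mathcal A\ne\mathcal A'$, choose $A$ minimal in $\mathcal A\setminus\mathcal A'$ and $I_{i'}$ maximal in $\mathcal A'\setminus\mathcal A$. Redefining $I_i=A$ gives an admissible configuration $V'$ in which both $I_i$ and $I_{i'}$ are maximal. The types $(G_i,V)$ and $(G_i,V')$ agree. Two attachings by Proposition 2a) produce first the type $(G,V')$ and then the type $(G_{i'},V')$. The new state $(V',i')$ has one more vacant set in common with $\mathcal A'$, and we repeat.

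Next, we can produce points with stabilizer $G_j$ for any given $j$. Choose $I^*\subset I_j$ of size $s$, and move as above to the up-set $\mathcal A'$ of proper supersets of $I^*$. If a state with distinguished index $j$ occurs on the way, we are done. Otherwise $I_j$ is unchanged and does not belong to $\mathcal A'$, so $I_j=I^*$. In the final state $(V,i)$, redefine $I_i=I^*$. This does not change the type $(G_i,V)$, and Proposition 2b) applies. One more attaching produces the type $(G_j,V)$.

Do this for every $j$. Then, for every $j$, attach an orbit of $p_j$ handles, each joining two nearby points with stabilizer $G_j$. The group $P_j$ permutes the homologically independent belt spheres of these handles freely. So $G$ acts faithfully on homology, and hence on the fundamental group.

The genus is now at most $C\max p_l$, where $C$ depends only on $m$. Any larger genus is obtained by adding invariant handles at fixed points of $G$. For large $g$, choose the $k$ primes in $[g/2C,\,g/C]$. Then $|G|\ge(g/2C)^\delta$, which is the lower bound in Theorem 1 ii).

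## 4. Proof of Theorem 1

It remains to prove the upper bounds. In this section $C$ denotes constants depending only on $n=d+1$.

Let $G$ act on $H_g^d$, with $g>1$. As a smooth manifold, $H_g^d=\Omega/F_g$, where $F_g$ is a classical Schottky group on $S^n$ with limit set $\Lambda$, a Cantor set, and $\Omega=S^n\setminus\Lambda$. The lifts of the elements of $G$ to $\Omega$ form an extension
$$1\to F_g\to E\to G\to1.$$
As $S^n$ is the end compactification of $\Omega$, the group $E$ acts on $S^n$ by homeomorphisms. We write ${\rm Fix}$ for fixed sets in $S^n$, and use the following two results.

**(J)** [M, Theorems 1.4, 1.5 and 2.3] There is an integer $\kappa\ge2$, depending only on $n$, with these properties. Every finite group $K$ of homeomorphisms of $S^n$ has a normal abelian subgroup $A(K)$ of index at most $\kappa$, with at most $n$ generators, which has a fixed point if $n$ is even. Every finite $p$-group of homeomorphisms of $S^n$ has a subgroup of index at most $\kappa$ whose fixed set is that of one of its elements. (This rests on [CPS], and thereby on the classification of the finite simple groups.)

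**(S)** (Smith theory; see [Bo] and [Br, V.16].) The fixed set of a finite $p$-group of homeomorphisms of $S^n$ is a mod $p$ cohomology manifold of some dimension $r\ge-1$, with the mod $p$ cohomology of $S^r$. Two nested such sets of equal dimension, for the same $p$, coincide. For $r=1$ the set is a circle. For $r\ge2$, the complement of a closed totally disconnected subset is connected and dense.

For a finite subgroup $K\subset E$ and a multiple $\nu$ of $\kappa!$, let $K^\nu$ be the subgroup generated by the $\nu$-th powers. It lies in $A(K)$ and has index at most $\kappa\nu^n$ in $K$.

By [KPS], $E$ acts without inversions on a tree $T$, with finite stabilizers and finite quotient. The ends of $T$ are identified equivariantly with $\Lambda$. We take the quotient graph of groups in the normal form of [Z1]: only a loop may have its edge group equal to a vertex group. Then $T$ has no vertex of valence one and, since it is not a line, no two adjacent vertices of valence two. Hence $T/F_g$ has at most $6(g-1)$ edges. As in [Z1], this gives
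$$[E_v:E_e]\le|G|/|E_e|\le6g\tag{2}$$
for every edge $e$ with vertex $v$.

**Lemma 3.** *For each edge $e$ there is $\gamma_e\in E$ which translates a line $\ell_e\supset e$ by distance one or two. For $p>\kappa$, every $p$-subgroup of $E_e$ fixes $\ell_e$. If $n$ is even, then $E_e^{\nu_1}$ fixes $\ell_e$, for some multiple $\nu_1$ of $\kappa!$ depending only on $n$.*

*Proof.* Let $v,w$ be the vertices of $e$. If $E_e$ equals $E_v$ or $E_w$, then $e$ projects to a loop and all three groups are equal. Any $\gamma_e$ mapping $v$ to $w$ normalizes $E_e$, so $E_e$ fixes its axis.

Otherwise choose $x\in E_v\setminus E_e$, inside $A(E_v)$ if possible. In either case $x$ normalizes $E_e\cap A(E_v)$. Choose $y\in E_w\setminus E_e$ in the same way. Then $\gamma=\gamma_e=xy$ translates a line through $e$ by distance two. For $p>\kappa$, it normalizes the unique Sylow $p$-subgroup of $E_e$, which therefore fixes this line.

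Let $n$ be even, and put $A=E_e^{\kappa!}$ and $c=(\kappa!)^2$. We have $xAx^{-1}\subset E_e$, so $xA^{\kappa!}x^{-1}\subset A$. The same holds for $y$, and therefore $\gamma A^c\gamma^{-1}\subset A$.

Let $Z_{p,j}$ be the fixed set of the Sylow $p$-subgroup of $A^{c^j}$. It is nonempty by (J), it increases with $j$, and $Z_{p,j}\subset\gamma Z_{p,j+1}$. For $p>\kappa$ it is independent of $j$. For each $p\le\kappa$ it changes at most $n$ times, by (S). So for some $j\le\kappa n$ we have $Z_{p,j}=Z_{p,j+1}$ for all $p$. Then $\gamma Z_{p,j}=Z_{p,j}$, again by (S).

A power of $\gamma$ is a loxodromic element of $F_g$. So a closed $\gamma$-invariant set with at least two points contains both ends of $\ell_e$. Thus $A^{c^j}$ fixes $\ell_e$, and we can take $\nu_1=\kappa!\,c^{\kappa n}$. ∎

**The case of even $d=2a$.** Let $G$ act faithfully on the fundamental group. Then $E$ acts faithfully on $T$, and $G$ embeds in ${\rm GL}(g,\mathbb Z)$ [Z4, Corollary 2]. Elements of prime power order therefore have order at most $2g$. So an abelian $p$-subgroup with at most $n$ generators has order at most $(2g)^n$.

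Let $K\subset E$ be the common stabilizer of three edges at one vertex. Let $B$ be the product of the Sylow subgroups $B_p$ of $A(K)$ with $p>\kappa$. By (2), $|G|\le g^C|B|$. By Lemma 3, $B$ fixes three ends.

Call $p$ exceptional if $B_p$ has rank at least $a$. For such $p$, the set ${\rm Fix}(B_p)$ has positive dimension and so meets $\Omega$. The tangent representation shows that its dimension is at most $n-2a=1$, so it is a circle. The group $B$ acts on this circle with three fixed points, hence trivially. Thus ${\rm Fix}(B_p)={\rm Fix}(B)$.

If exceptional primes exist, let $e$ be an edge adjacent to, but not contained in, the union of the lines fixed by $B$. By Lemma 3, no exceptional $B_p$ lies in $E_e$. So the product of the exceptional primes divides $[B:B\cap E_e]\le6g$. These primes therefore contribute only $O(\log^2g)$ to $\log|B|$.

Write the remaining part of $B$ as a product of cyclic groups of odd prime power orders $q_1,\dots,q_t$. Each prime occurs at most $r=a-1$ times. Decomposing $\mathbb Q^g$ into irreducible representations gives $\sum\varphi(q_i)\le g$. By the prime number theorem, $t\le(2+o(1))\sqrt{rg/\log g}$. Since $\sum q_i\le2g$, the inequality of the means gives
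$$\sum\log q_i\le t\log(2g/t)\le(1+o(1))\sqrt{r\,g\log g}.$$
This proves part i) of Theorem 1.

**The case of odd $d=2m+1$.** Now $n=2m+2$ is even, and we do not assume that $G$ is faithful on the fundamental group. The next lemma is the main use of the parity of $n$.

**Lemma 4.** *Put $\nu_2=2\kappa!$. If a finite abelian subgroup $B\subset E$ fixes three ends, then $B^{\nu_2}$ fixes a point of $\Omega$ at which its tangent representation is $\mathbb R^2\oplus\chi_1\oplus\dots\oplus\chi_m$, for complex characters $\chi_j$.*

*Proof.* Apply (J) to each Sylow subgroup of $B$. This gives a subgroup $B'\supset B^{\kappa!}$ and an element $h\in B'$ with ${\rm Fix}(h)={\rm Fix}(B')$. Let $F'$ be the centralizer of $h$ in $F_g$.

If $f\in F_g$ and both $v$ and $fv$ lie in $T^h$, then $f^{-1}hfh^{-1}\in F_g$ fixes $v$, so $f\in F'$. Hence $F'$ acts cocompactly on $T^h$. It is therefore free of finite rank $r\ge2$, with limit set $\Lambda'=\Lambda\cap{\rm Fix}(h)$.

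The group $F'$ is convex cocompact. So $M'=(S^n\setminus\Lambda')/F'$ bounds a compact orientable $(n+1)$-manifold homotopy equivalent to a graph of rank $r$. The nonzero Betti numbers of $M'$ are thus $1,r,r,1$, in degrees $0,1,n-1,n$.

The element $h$ acts on $M'$. It preserves orientation and acts trivially on $H_1(M')=H_1(F')$, hence on all rational homology. Its Lefschetz number is $2-2r<0$.

If $hz=fz$ with $z\notin\Lambda'$ and $f\in F'$, then a positive power of $f$ fixes $z$, so $f=1$. The fixed set of $h$ in $M'$ is therefore $\Omega^h/F'$, near which $h$ is smooth. By the Lefschetz formula this closed manifold has negative Euler characteristic, so it has a component of dimension at least two.

At a point of $\Omega$ over this component, the tangent representation of $B'$ contains $\mathbb R^2$. Passing to squares makes its real one-dimensional summands trivial. ∎

Put $\nu_3=(2\kappa)!\,\nu_1$, $\nu=\nu_2\nu_3$ and $B_e=E_e^\nu$.

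**Lemma 5.** *Let $v$ be a vertex of a subtree $T'\subset T$ with at least three ends. There is an edge $f$ of $T'$ such that $E_f^{\nu_3}$ fixes $v$ and three ends of $T$.*

*Proof.* Let $e$ be an edge of $T'$ at $v$. Suppose that $[E_w:E_e]>2\kappa$ at one of its vertices $w$. Then the $A(E_w)$-orbit of $e$ contains at least three edges. Since $A(E_w)$ centralizes $E_e^{\nu_3}$, the latter fixes a line through each of them. We take $f=e$.

Otherwise $E_w^{\nu_3}\subset E_e^{\nu_1}$ fixes $\ell_e$ for both vertices $w$ of $e$. Conjugating by powers of $\gamma_e$ shows that $E_w^{\nu_3}$ fixes $\ell_e$ for every vertex $w$ of $\ell_e$. Choose an edge $f$ of $T'$ which meets $\ell_e$ but is not contained in it. Then $E_f^{\nu_3}$ fixes $\ell_e\cup\ell_f$. ∎

For $b\in E$ of finite order, let $T_b$ be the union of the lines whose ends lie in ${\rm Fix}(b)$. It is a subtree fixed by $b$. By Lemma 3,
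$$b'\in B_e\ \text{ and }\ {\rm Fix}(b')\subset{\rm Fix}(b)\quad\Longrightarrow\quad e\subset T_b.\tag{3}$$
Call $b$ *persistent* if it has prime power order, fixes three ends, and satisfies ${\rm Fix}(b^\nu)={\rm Fix}(b)$ and $T_b\ne T$.

Let $f$ be any edge as in Lemma 5. By Lemma 4, $B_f$ fixes a point $z\in\Omega$ with tangent characters $\chi_1,\dots,\chi_m$. For $b\in B_f$ put $I(b)=\{j:\chi_j(b)\ne1\}$; this set is empty only for $b=1$. For elements $b,b'\in B_f$ of prime power orders, possibly for different primes, we have
$$I(b)\subset I(b')\quad\Longrightarrow\quad{\rm Fix}(b')\subset{\rm Fix}(b).\tag{4}$$
Indeed, ${\rm Fix}(b')$ has dimension $n-2|I(b')|\ge2$. By (S), its intersection with $\Omega$ is a connected smooth manifold which is dense in it. The element $b$ acts on this manifold, trivially near $z$ and hence everywhere.

Let $E_0$ be the kernel of the action of $E$ on $T$. The following descent refines the one in [MZ].

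**Lemma 6.** *Let $B\subset B_f$ be a subgroup, and let $\tau(B)$ be the number of sets $I(b)$ with $b\in B$ persistent. Then $|B|\le Cg^{\tau(B)}|E_0|$.*

*Proof.* We use induction on $\tau(B)\le2^m$. The subgroup $B'=B^{\nu^m}$ has index at most $C$ in $B$. If it lies in $E_0$, we are done.

Otherwise there is an edge $e$ not fixed by $B'$ which has a vertex fixed by $B'$. Choose $x\in B$ of prime power order such that $x^{\nu^m}$ moves $e$. Two consecutive sets in the chain of $m+1$ nonempty sets
$$I(x)\supset I(x^\nu)\supset\dots\supset I(x^{\nu^m})$$
coincide. By (4), one of the elements $b=x^{\nu^j}$ with $j<m$ is persistent, and $e\not\subset T_b$.

By (3) and (4), no persistent element $b'$ of $B'\cap B_e$ has $I(b')=I(b)$. So $\tau(B'\cap B_e)<\tau(B)$. By (2), this subgroup has index at most $Cg$ in $B$, which completes the induction. ∎

We can now finish the proof. If there are no persistent elements, apply Lemma 5 to $T'=T$. Then (2) and Lemma 6 give $|G|\le Cg|E_0|$.

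Otherwise choose a persistent element $b_0$ whose fixed set has maximal dimension. Choose an edge $e\not\subset T_{b_0}$ with a vertex $v\in T_{b_0}$. Lemma 5, applied to $v$ and $T'=T_{b_0}$, gives an edge $f$. Then $b_0^\nu\in B_f$. Put $I_0=I(b_0^\nu)$ and $s=|I_0|\ge1$.

Since $B_f$ fixes $v$, the subgroup $B=B_f\cap B_e$ has index at most $Cg$ in $B_f$. Hence $|G|\le Cg^2|B|$ by (2).

Every persistent $b\in B$ satisfies $|I(b)|\ge s$, by the choice of $b_0$. It also satisfies $I(b)\not\supset I_0$, by (3) and (4). Therefore
$$\tau(B)\le\sum_{j=s}^m\binom mj-2^{m-s}\le\delta-2,$$
and Lemma 6 gives
$$|G|\le Cg^\delta\,|E_0|.$$

The finite normal subgroup $E_0$ centralizes $F_g$. So it embeds in $G$ as a normal subgroup acting trivially on the fundamental group. If $G$ is faithful on the fundamental group, then $E_0=1$, which completes the proof of Theorem 1. In general, the image of $E_0^{\kappa!}$ is the subgroup required in the Corollary. ∎
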